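\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{hyp}[defn]{Hypothesis}
\theoremstyle{plain}
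\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\title[Measurable Wentzell boundary conditions]{Non-uniqueness for Wentzell boundary conditions\\ with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we ask whether the Laplacian on a smooth bounded domain in $\R^d$, subject to a Wentzell boundary condition with a bounded measurable tangential drift, determines a Feller semigroup. For $d\geq 3$ the answer is negative on every such domain. We construct a drift whose mollifications have two different limit semigroups, both of which belong to solutions of the same stochastic differential equation. This includes the oblique derivative problem. In contrast, the limit is unique on simply connected planar domains, and in every dimension if the angle of reflection stays uniformly below $\pi/4$. Our construction also shows that uniqueness in law fails for stochastic differential equations with Cauchy noise and bounded measurable drift.
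\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. This article is concerned with the Laplacian on $\Omega$ under the Wentzell boundary condition
\begin{equation}\label{eq.bc}
\rho\,\Delta u(z)+\partial_\nu u(z)=b(z)\cdot\nabla u(z)\qquad(z\in\Gamma).
\end{equation}
Here $\rho\geq0$ is a constant and $b$ is a vector field tangent to $\Gamma$, which we only assume to be bounded and measurable. For $\rho=1$ and $b=0$ we recover the usual dynamic boundary condition, and for $\rho=0$ the oblique derivative problem. In probabilistic terms, \eqref{eq.bc} describes a Brownian motion that is reflected at $\Gamma$ in the direction $b-\nu$ and is sticky there if $\rho>0$.

Such conditions originate in the work of Feller \cite{Fel52} and Wentzell \cite{Wen59} on the possible boundary behavior of a diffusion. For regular coefficients they determine a unique Feller semigroup, see \cite{SU65,BCP68,SV71}. Much of the later work aims to remove regularity assumptions. For $b=0$, form methods allow rough domains and measurable coefficients \cite{AMPR03,Nit11,AS22,BER24}. Kunze, Mui and Plo\ss\ \cite{KMP25} admit a bounded non-local operator on the right-hand side of \eqref{eq.bc}. They prove generation and characterize the Markovian case, in which the process jumps from the boundary at a bounded rate.

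All these boundary terms are of lower order than the normal derivative. The drift in \eqref{eq.bc}, which is the limit of jumps of length $h$ at rate $1/h$, is of the \emph{same} order. It is thus the term of Wentzell's condition at which perturbation arguments stop.\smallskip

The basic question is whether \eqref{eq.bc} is still well-posed for $b\in L^\infty$. There is a H\"older estimate that involves only $\|b\|_\infty$ \cite{Lie87,LZ18}. Consequently, the semigroups of smooth approximations of $b$ always have limit points, and the issue is uniqueness. For $\rho=0$ in the unit disc, uniqueness of the limit was proved by Burdzy, Chen, Marshall and Ramanan \cite{BCMR17} by means of complex analysis.

In a half-space, the trace of the process on the boundary solves
\begin{equation}\label{eq.cauchy}
\mathrm{d}Y_t=b(Y_t)\dd t+\mathrm{d}\xi_t,
\end{equation}
where $\xi$ is a Cauchy process. This is the critical case in the theory of equations with stable noise, which goes back to \cite{Tsu70,TTW74}. Uniqueness in law for \eqref{eq.cauchy} is known if $b$ is bounded and continuous, or has sufficiently small oscillation, see \cite{Tsu70,Kom84,CMP20}. For general bounded $b$ there is again a H\"older estimate \cite{Sil11}. We know of no earlier result that decides uniqueness for general bounded $b$, either for \eqref{eq.bc} with $d\geq3$ or for \eqref{eq.cauchy} in dimension at least two. The corresponding problem for measurable \emph{interior} coefficients in non-divergence form was settled in the negative by Nadirashvili \cite{Nad97}, see also Safonov \cite{Saf99}.\medskip

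In this article, we answer both questions and identify the dimension at which uniqueness breaks down.

Our main result is Theorem \ref{t.main}. \emph{On every smooth bounded domain in $\R^d$, $d\geq3$, there is a bounded tangential field $b$ for which, whatever the value of $\rho$, the semigroups of the mollified problems have two different limit points. Both are Feller semigroups, and both are transition semigroups of solutions of the stochastic differential equation associated with \eqref{eq.bc}.} The field is smooth outside a compact null set, which the boundary local time does not charge. This is a boundary counterpart of Nadirashvili's theorem in which the interior operator is the Laplacian. For $\rho=1$, both semigroups are limits of Markovian semigroups from \cite{KMP25}, see Corollary \ref{c.nonlocal}. In Theorem \ref{t.cauchy} we show that \eqref{eq.cauchy} can have two strong solutions with different laws. This happens in every dimension $\geq2$, and in dimension one if the drift depends on time.

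In the opposite direction, Theorem \ref{t.unique} shows that the limit semigroup is unique for every bounded $b$ if $\Omega$ is a simply connected planar domain, and in every dimension if the approximating fields stay uniformly below $1$ in length. So the counterexample needs both the third dimension and a large drift.\smallskip

The counterexample resembles a Galton board. The particle falls at unit speed and meets a pin in every row. A slight push to the right or left in front of the pin is amplified to a full step in that direction. The push is supplied by a small copy of the whole board. A bias at an arbitrarily fine scale is therefore passed on to the unit scale without loss. As the noise scales like the drift, it causes errors at every scale, but each scale corrects the isolated errors of the next finer one.

Several ingredients have precedents. Nested periodic structures underlie the examples in \cite{Nad97,Saf99}. Using one coordinate as time in order to defeat selection by smoothing is familiar from the deterministic transport equation \cite{DG22}. The recursion in Lemma \ref{l.good} is the one from the theory of reliable computation \cite{vN56,Gac86}.

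\section{The semigroups and the associated processes}

All functions in this article are real-valued unless stated otherwise. We write $\sigma$ for the surface measure on $\Gamma$, and work under the following assumptions.

\begin{hyp}\label{h.main}
$\Omega\subset\R^d$, $d\geq2$, is a bounded domain with $C^\infty$-boundary $\Gamma$, and $\rho\geq0$.
\end{hyp}

A \emph{drift} is a bounded Borel map $b\colon\Gamma\to\R^d$ with $b\cdot\nu=0$. We put $\partial_bu\coloneqq\partial_\nu u-b\cdot\nabla u$. Moreover, we fix $q\in C^\infty(\Ob)$ and $r_*\in(0,1]$ such that $q>0$ in $\Omega$, $q=0$ on $\Gamma$, $q=\dist(\cdot,\Gamma)$ on $\{q\leq r_*\}$ and $r_*\|\Delta q\|_\infty\leq\frac12$. Note that $\partial_bq=-1$ for every drift $b$.

If $b$ is smooth, then the closure of the Laplacian, defined on the smooth functions that satisfy \eqref{eq.bc}, generates a \emph{Feller semigroup} $T_b$, see \cite{SU65,BCP68}. By this we mean a strongly continuous, positive semigroup on $C(\Ob)$ that fixes $\one$. For $\lambda>0$ and $f\in C^\infty(\Ob)$, its resolvent $u=R_b(\lambda)f$ is the unique smooth solution of
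\begin{equation}\label{eq.resolvent}
\lambda u-\Delta u=f\ \text{ in }\Omega,\qquad \rho\lambda u+\partial_bu=\rho f\ \text{ on }\Gamma.
\end{equation}
We need two estimates that do not involve derivatives of $b$.

\begin{lem}\label{l.apriori}
Let $b$ be a smooth drift and let $u\in C^2(\Omega)\cap C^1(\Ob)$ with $\Delta u\in C(\Ob)$.
\begin{enumerate}[\upshape(a)]
\item For $\lambda>0$ there is a constant $C=C(\Omega,\lambda)$ such that
\[\|u\|_\infty\leq C\big(\|\lambda u-\Delta u\|_\infty+\|\rho\lambda u+\partial_bu\|_{L^\infty(\Gamma)}\big).\]
\item There are $\alpha\in(0,1)$ and $C>0$, depending only on $\Omega$ and an upper bound for $\|b\|_\infty$, such that
\[\|u\|_{C^\alpha(\Ob)}\leq C\big(\|u\|_\infty+\|\Delta u\|_\infty+\|\partial_bu\|_{L^\infty(\Gamma)}\big).\]
\end{enumerate}
\end{lem}

\begin{proof}
For large $c$, the function $v=c-q$ is positive with $\lambda v-\Delta v\geq1$ and $\rho\lambda v+\partial_bv\geq1$. If $t$ exceeds both norms on the right-hand side in (a), then $\pm u-tv$ cannot have a positive maximum, neither in $\Omega$ nor on $\Gamma$. This proves (a). Part (b) is the H\"older estimate for oblique derivative problems, see \cite{Lie87} or \cite[Theorem 1.1]{LZ18}.
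\end{proof}

Next we introduce the processes. Filtrations satisfy the usual conditions. It is convenient to allow random drifts.

\begin{defn}\label{d.solution}
A \emph{reflected process} starting at $x\in\Ob$ is a triple $(X,L,a)$ on a filtered probability space with the following properties.
\begin{enumerate}[(i)]
\item $X$ is continuous, adapted and $\Ob$-valued. $L$ is continuous, adapted and non-decreasing, $L_0=0$, and $\mathrm{d}L$ is carried by $\{t:X_t\in\Gamma\}$.
\item $a$ is bounded and progressively measurable, and $a_t\cdot\nu(X_t)=0$ for $\mathrm{d}L$-almost every $t$.
\item With $I_t\coloneqq t-\rho L_t$, we have
\[X_t=x+M_t+\int_0^t\big(a_s-\nu(X_s)\big)\dd L_s\]
for a continuous martingale $M$ with $\langle M^i,M^j\rangle_t=2\delta_{ij}I_t$.
\end{enumerate}
If $a_t=b(X_t)$ for $\mathrm{d}L$-almost every $t$, we call $X$ a \emph{solution for the drift $b$}.
\end{defn}

In particular, $I$ is non-decreasing. For $u\in C^2(\Ob)$, It\^o's formula reads
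\begin{equation}\label{eq.ito}
u(X_t)=u(x)+\underbrace{\int_0^t\nabla u(X)\cdot\mathrm{d}M+\int_0^t\Delta u(X)\dd I}_{\eqqcolon\,Z^u_t}+\int_0^t\big(a\cdot\nabla u-\partial_\nu u\big)(X)\dd L.
\end{equation}
If $b$ is smooth, then solutions exist for every $x$ and are Markov processes with transition semigroup $T_b$, see \cite{SV71} and \cite[Section IV.7]{IW89}.

\begin{lem}\label{l.basic}
Let $(X,L,a)$ be a reflected process.
\begin{enumerate}[\upshape(a)]
\item For $|t-s|\leq1$ we have $\E|X_t-X_s|^4+\E|L_t-L_s|^4\leq C|t-s|^2$, where $C$ depends only on $\Omega$ and the bound for $a$.
\item For $\ell\geq0$ we have $\E\inf\{t:L_t>\ell\}\leq C(1+\ell)$, where $C=C(\Omega,\rho)$.
\item $\int_0^t\one_\Gamma(X_s)\dd s=\rho L_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq.ito}, $q(X)=q(x)+Z^q+L$. Skorokhod's lemma yields $L_t-L_s\leq\sup_{s\leq r\leq t}|Z^q_r-Z^q_s|$. Now use the Burkholder--Davis--Gundy inequality.

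(b) Let $\vartheta$ be the time in question. Apply \eqref{eq.ito} to the solution of $\Delta u=1$, $u|_\Gamma=0$. This gives $\E I_{\vartheta\wedge t}\leq2\|u\|_\infty+\ell\|\partial_\nu u\|_\infty$. Since $\vartheta\wedge t\leq I_{\vartheta\wedge t}+\rho\ell$, the claim follows.

(c) Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=\chi'(0)=0$ and $\chi''(0)=1$, and put $u_n=n^{-2}\chi(nq)$. Then $u_n\to0$ uniformly, $\nabla u_n=0$ on $\Gamma$, and $\Delta u_n\to\one_\Gamma$ boundedly. Hence $\int_0^t\one_\Gamma(X)\dd I=0$, which is the claim.
\end{proof}

By part (c), the solutions for $b$ are precisely the weak solutions of the usual system
\begin{equation}\label{eq.sde}
\mathrm{d}X_t=\sqrt2\,\one_\Omega(X_t)\dd W_t+(b-\nu)(X_t)\dd L_t,\qquad\one_\Gamma(X_t)\dd t=\rho\dd L_t .
\end{equation}

We write $T_k\to T$ if $T_k(t)f\to T(t)f$ in $C(\Ob)$ for every $f\in C(\Ob)$, locally uniformly in $t\geq0$.

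\begin{prop}\label{p.compact}
Let $(b_k)$ be a uniformly bounded sequence of smooth drifts.
\begin{enumerate}[\upshape(a)]
\item A subsequence of $(T_{b_k})$ converges to a Feller semigroup.
\item Assume $T_{b_k}\to T$ and let $X^k$ be the solution for $b_k$ starting at $x$. Then $X^k$ converges in law on $C([0,\infty);\Ob)$ to a Markov process $X$ with semigroup $T$. It can be realized as part of a reflected process $(X,L,a)$ with the following property. If $v\in C(\Gamma;\R^d)$, $c\in C(\Gamma)$, $\delta\geq0$ and $\limsup_k\|v\cdot b_k-c\|_\infty\leq\delta$, then
\begin{equation}\label{eq.identify}
|v(X_t)\cdot a_t-c(X_t)|\leq\delta\quad\text{for $\mathrm{d}L$-almost every }t.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq.resolvent}, Lemma \ref{l.apriori}(b) and density, $\|R_{b_k}(\lambda)f\|_{C^\alpha}\leq C_\lambda\|f\|_\infty$ for all $f\in C(\Ob)$. Along a subsequence, $R_{b_k}(\lambda)$ thus converges strongly for all rational $\lambda>0$. By Lemma \ref{l.basic}(a), $\lambda R_{b_k}(\lambda)f\to f$ as $\lambda\to\infty$, uniformly in $k$. Hence the limiting pseudo-resolvent has dense range, and the Trotter--Kato theorem \cite[Theorem III.4.9]{EN00} applies.

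(b) Put $A^k=\int_0^\cdot b_k(X^k)\dd L^k$. By Lemma \ref{l.basic}(a), the quadruples $(X^k,M^k,L^k,A^k)$ are tight. The finite-dimensional distributions of $X^k$ converge since $T_{b_k}\to T$. This proves the first assertion.

Passing to a subsequence and using Skorokhod's representation, we may assume that the quadruples converge locally uniformly, almost surely, to $(X,M,L,A)$. Stieltjes integrals of continuous functions of $X^k$ against $L^k$ and $A^k$ then converge as well. In particular, $\int q(X)\dd L=0$ and $X=x+M+A-\int\nu(X)\dd L$. By the uniform moment bounds, $M$ and $M^iM^j-2\delta_{ij}I$ are martingales in the filtration generated by the limit. Moreover, $|A_t-A_s|\leq\sup_k\|b_k\|_\infty(L_t-L_s)$, so $\mathrm{d}A=a\dd L$ for a bounded progressive $a$. Finally, for all $s<t$,
\[\Big|\int_s^tv(X)\cdot\mathrm{d}A-\int_s^tc(X)\dd L\Big|\leq\delta\,(L_t-L_s).\]
This is \eqref{eq.identify}. The choice $v=\nu$, $c=0$, $\delta=0$ shows that $a$ is tangential.
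\end{proof}

\begin{defn}
A Feller semigroup $T$ is a \emph{limit semigroup} for the drift $b$ if $T_{b_k}\to T$ for a uniformly bounded sequence of smooth drifts with $b_k\to b$ almost everywhere.
\end{defn}

By Proposition \ref{p.compact}, every drift has a limit semigroup. We close this section by showing that, on the time scale of $L$, the term $Z^u$ in \eqref{eq.ito} is no larger than a Cauchy process. It is essential that the constant does not depend on the drift.

\begin{lem}\label{l.noise}
For $p\in C^2(\Ob;\R^n)$ there is a constant $c_p$, depending only on $\Omega$ and $p$, with the following property. Let $(X,L,a)$ be a reflected process and $\vartheta$ a finite stopping time with $X_\vartheta\in\Gamma$. For $h>0$ put $\vartheta_h=\inf\{t:L_t>L_\vartheta+h\}$. Then
\[\P\Big(\sup_{\vartheta\leq t\leq\vartheta_h}|Z^p_t-Z^p_\vartheta|>r\,\Big|\,\calF_\vartheta\Big)\leq c_p\frac hr\qquad(0<r\leq1).\]
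\end{lem}

\begin{proof}
We may assume $r\leq r_*$, and we suppress the conditioning on $\calF_\vartheta$. Let $\vartheta'$ be the minimum of $\vartheta_h$ and $\inf\{t\geq\vartheta:q(X_t)\geq r\}$, and put $J=\E(I_{\vartheta'}-I_\vartheta)$. We have $\Delta q^2\geq1$ on $\{q\leq r_*\}$ and $\nabla q^2=0$ on $\Gamma$. Applying \eqref{eq.ito} to $q^2$ and to $q$, we find
\[J\leq\E q(X_{\vartheta'})^2\leq r\,\E q(X_{\vartheta'})\leq r\big(h+\|\Delta q\|_\infty J\big)\leq rh+\tfrac12J.\]
Here one first replaces $\vartheta'$ by $\vartheta'\wedge(\vartheta+n)$ to ensure that $J$ is finite. It follows that $J\leq2rh$ and $\E q(X_{\vartheta'})\leq2h$. Thus $\P(\vartheta'<\vartheta_h)\leq2h/r$.

On $[\vartheta,\vartheta']$, the increment of the martingale part of $Z^p$ exceeds $r/2$ with probability at most $CJ/r^2\leq2Ch/r$, by Doob's inequality. For the other part, Markov's inequality gives the bound $CJ/r\leq2Ch/r$.
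\end{proof}

\section{A self-similar vector field}\label{s.field}

We now construct the Galton board. Fix $m\geq2$ and a radial function $0\leq\zeta\in C_c^\infty(\R^m)$ with integral one and support in the unit ball, and put $\zeta_\delta=\delta^{-m}\zeta(\cdot/\delta)$. Functions of $(s,x)\in\R^2$ are also regarded as functions on $\R^m$ that depend only on the first two coordinates.

Choose $0\leq\varphi\in C_c^\infty((\frac12,1))$ with $\int\varphi=3$ and set
\[\psi(x)\coloneqq\sin(\pi x)\,(2+\sin(\pi x)),\qquad g(s,x)\coloneqq\sum_{j\in\Z}\varphi(s-j)\,\psi(x-j).\]
The function $g$ is smooth and $2$-periodic in both variables, and its mean is $\frac32$. It vanishes for $s$ in
\[U\coloneqq\Z+[0,\tfrac12].\]
Let $\gamma\coloneqq\|g\|_\infty\geq1$, and fix an integer $\Lambda\geq6\gamma+4$.

Let $\Phi$ be the time-$3$ map of the equation $y'=\psi(y)$. It is increasing and satisfies $\Phi(y+2)=\Phi(y)+2$. On $(-1,1)$, the function $\psi$ has the same sign as $\sin(\pi y)$ and at least the same modulus. Along $y'=\sin(\pi y)$, the quantity $\tan(\pi y/2)$ grows by the factor $e^{\pi t}$. Since $e^{3\pi}\tan(\pi/16)>2000$, we obtain
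\begin{equation}\label{eq.flow}
\Phi(\tfrac18)\geq1-\tfrac1{32}\quad\text{and}\quad\Phi(-\tfrac18)\leq-1+\tfrac1{32}.
\end{equation}

The ratio between successive scales is a large number $N\in4\N$, which is fixed below. Put $S\coloneqq\bigcap_{n\geq0}N^{-n}U$. For $s\in S$ we set $\beta(s,x)\coloneqq0$. For $s\notin S$ we set
\[\beta(s,x)\coloneqq(-1)^ng\big(N^ns,(-N)^nx\big),\quad\text{where }n\geq0\text{ is minimal with }N^ns\notin U.\]
Equivalently,
\begin{equation}\label{eq.selfsimilar}
\beta(s,x)=\begin{cases}g(s,x)&\text{if }s\notin U,\\-\beta(Ns,-Nx)&\text{if }s\in U.\end{cases}
\end{equation}
We write $\beta^\delta\coloneqq\beta*\zeta_\delta$.

\begin{lem}\label{l.beta}
\begin{enumerate}[\upshape(a)]
\item $S$ is a closed null set. The function $\beta$ is Borel measurable, bounded by $\gamma$, continuous in $x$ for each $s$, and smooth on $(\R\setminus S)\times\R$.
\item For $\delta\geq1$ we have $\|\beta^\delta-1\|_\infty\leq C/\delta$, where $C$ does not depend on $N$.
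\item If $s\in\Z+[\delta,\frac12-\delta]$, then $\beta^\delta(s,x)=-\beta^{N\delta}(Ns,-Nx)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each component of $N^{-n}U$ consists of whole periods of $N^{-n-1}U$. Hence $\bigcap_{j\leq n}N^{-j}U$ has density $2^{-n-1}$, and $S$ is a null set. If $N^js\in\partial U$, then $N^is\in\Z\subset U$ for all $i>j$. So if $s\notin S$ and $n$ is as in the definition of $\beta$, then $N^js$ is an interior point of $U$ for all $j<n$. It follows that $n$ is locally constant on $\R\setminus S$. The remaining assertions are clear.

(b) The function $\beta$ is $2$-periodic in both variables. As $4$ divides $N$, \eqref{eq.selfsimilar} shows that its mean $\bar\beta$ satisfies $\bar\beta=\frac32-\frac12\bar\beta$. Thus $\bar\beta=1$. Tile $\R^m$ by cubes of side $2$. On each of them $\beta-1$ has integral zero and $\zeta_\delta$ has oscillation $O(\delta^{-m-1})$. Only $O(\delta^m)$ cubes contribute to the convolution.

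(c) This follows from \eqref{eq.selfsimilar} by a change of variables, as $\zeta$ is radial.
\end{proof}

We put
\[\eta\coloneqq N^{-1/2},\qquad\delta_k\coloneqq N^{1/2-k}\quad(k\geq0),\]
and now fix $N$ so large that
\begin{equation}\label{eq.choice}
\beta^{\delta_0}\geq\tfrac12,\qquad(\gamma+1)\Big(4\eta+\frac{3\Lambda}N\Big)\leq\tfrac1{16},\qquad e^{3\Lip\psi}(\Lip g+8\gamma)\,\eta\leq\tfrac1{32}.
\end{equation}

The following notion describes the perturbations that the board tolerates.

\begin{defn}
Let $z\colon[0,\Lambda]\to\R^n$ be a c\`adl\`ag path with $z(0)=0$. Its \emph{pieces} are the $N$ paths
\[t\mapsto N\Big(z\Big(\frac{i\Lambda+t}N\Big)-z\Big(\frac{i\Lambda}N\Big)\Big)\qquad(t\in[0,\Lambda],\ i=0,\dots,N-1).\]
Every path is \emph{$0$-good}. For $k\geq1$, the path $z$ is \emph{$k$-good} if $\sup|z|\leq\eta$ and at most one of its pieces fails to be $(k-1)$-good.
\end{defn}

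Changing the sign of a component of $z$ does not affect this property. The next result is the heart of the construction. It is purely deterministic.

\begin{prop}\label{p.board}
Let $k\geq0$ and $s_0\in\R$, and let $z$ be a $k$-good path, two of whose components are $z_1$ and $z_2$. If $w$ is absolutely continuous with
\begin{equation}\label{eq.ode}
w'(t)=\beta^{\delta_k}\big(s_0+t+z_1(t),\,w(t)+z_2(t)\big)\quad\text{for almost every }t\in[0,\Lambda],
\end{equation}
then
\[(-1)^k\big(w(\Lambda)-w(0)\big)\geq\Lambda/2.\]
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ follows from $\beta^{\delta_0}\geq\frac12$. Let $k\geq1$ and $\varsigma=(-1)^k$, and note that $\delta_k\leq\eta$. Write $s(t)=s_0+t+z_1(t)$, $x(t)=w(t)+z_2(t)$ and $\theta_j=j-s_0$. We consider an integer $j$ with $[\theta_j,\theta_j+1]\subset[0,\Lambda]$.\smallskip

\emph{Step 1: The push.} We claim that
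\begin{equation}\label{eq.push}
\varsigma\big(w(\theta_j+\tfrac12)-w(\theta_j)\big)\geq\tfrac3{16}.
\end{equation}
Put $t_i=i\Lambda/N$. Suppose that $[t_i,t_{i+1}]\subset[\theta_j+2\eta,\theta_j+\frac12-2\eta]$ and that the $i$-th piece of $z$ is $(k-1)$-good. On $[t_i,t_{i+1}]$ we have $s(t)\in j+[\eta,\frac12-\eta]$, so Lemma \ref{l.beta}(c) applies. It shows that
\[\tilde w(t)\coloneqq-N\big(w(t_i+t/N)+z_2(t_i)\big)\]
satisfies
\[\tilde w'(t)=\beta^{\delta_{k-1}}\big(Ns(t_i+t/N),\,-Nx(t_i+t/N)\big).\]
This is \eqref{eq.ode} for $k-1$, with $s_0$ replaced by $Ns(t_i)$ and $z$ replaced by its $i$-th piece, with the sign of the component $z_2$ reversed. The induction hypothesis gives
\[\varsigma\big(w(t_{i+1})-w(t_i)\big)\geq\tfrac12(t_{i+1}-t_i).\]
Intervals of this kind cover $[\theta_j,\theta_j+\frac12]$ up to a set of measure at most $4\eta+3\Lambda/N$, and on that set we use $|w'|\leq\gamma$. By \eqref{eq.choice}, the left-hand side of \eqref{eq.push} is at least $\frac14-\frac1{16}$.\smallskip

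\emph{Step 2: The amplification.} On $[\theta_j+\frac12,\theta_j+1]$ we write
\[w'(t)=\varphi(t-\theta_j)\,\psi(w(t)-j)+e(t).\]
The first term equals $g(s_0+t,w(t))$. If $t$ has distance at least $2\eta$ from the endpoints, then $s(t)\in j+[\frac12+\eta,1-\eta]$. There $\beta^{\delta_k}=g*\zeta_{\delta_k}$, so that $|e(t)|\leq2\eta\Lip g$. For the other $t$ we have $|e(t)|\leq2\gamma$. Hence $\int|e|\leq(\Lip g+8\gamma)\eta$. Gronwall's lemma and \eqref{eq.choice} yield
\begin{equation}\label{eq.amplify}
\big|w(\theta_j+1)-j-\Phi\big(w(\theta_j+\tfrac12)-j\big)\big|\leq\tfrac1{32}.
\end{equation}

\emph{Step 3: Iteration.} Let $l\in j+2\Z$ satisfy $\varsigma(w(\theta_j)-l)\geq-\frac1{16}$. By \eqref{eq.push}, $\varsigma(w(\theta_j+\frac12)-l)\geq\frac18$. By \eqref{eq.flow}, \eqref{eq.amplify} and the monotonicity of $\Phi$, it follows that $\varsigma(w(\theta_j+1)-l)\geq1-\frac1{16}$. In other words,
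\[\varsigma\big(w(\theta_{j+1})-(l+\varsigma)\big)\geq-\tfrac1{16},\qquad\text{and }l+\varsigma\in(j+1)+2\Z.\]
So the argument can be repeated. We start with the $j$ for which $\theta_j\in[0,1)$ and the $l\in j+2\Z$ for which $-\frac1{16}\leq\varsigma(w(\theta_j)-l)<2-\frac1{16}$. After $\Lambda-1$ steps we obtain
\[\varsigma\big(w(\theta_j+\Lambda-1)-w(\theta_j)\big)\geq\Lambda-3.\]
The rest of $[0,\Lambda]$ has length one. Therefore $\varsigma(w(\Lambda)-w(0))\geq\Lambda-3-\gamma\geq\Lambda/2$.
\end{proof}

We next show that a small noise of Cauchy type is $k$-good with high probability, uniformly in $k$. Set
\[\eps_0\coloneqq\frac{\eta}{2\Lambda N^2}.\]

\begin{lem}\label{l.good}
Let $z$ be a c\`adl\`ag process with $z(0)=0$, adapted to a filtration $(\calG_t)$. Assume that
\begin{equation}\label{eq.small}
\P\Big(\sup_{0\leq s\leq h}|z(t+s)-z(t)|>r\,\Big|\,\calG_t\Big)\leq\eps_0\frac hr\qquad(t\geq0,\ h>0,\ 0<r\leq1).
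\end{equation}
Then, for each $k$, the path $z|_{[0,\Lambda]}$ is $k$-good with probability at least $1-N^{-2}$.
\end{lem}

\begin{proof}
For $t\geq0$ and $0<h\leq1$ put $z_{t,h}(s)=(z(t+hs)-z(t))/h$, $s\in[0,\Lambda]$. Let $\pi_k$ be the least constant such that $\P(z_{t,h}\text{ is not $k$-good}\mid\calG_t)\leq\pi_k$ almost surely for all such $t$ and $h$. Then $\pi_0=0$.

By \eqref{eq.small}, the conditional probability of $\sup|z_{t,h}|>\eta$ is at most $\eps_0\Lambda/\eta=\frac12N^{-2}$. The pieces of $z_{t,h}$ are the paths $z_{t+i\Lambda h/N,\,h/N}$. Conditioning at the initial time of the later one, we see that two given pieces both fail to be $(k-1)$-good with conditional probability at most $\pi_{k-1}^2$. Thus
\[\pi_k\leq\tfrac12N^{-2}+\tfrac12N^2\pi_{k-1}^2,\]
and $\pi_k\leq N^{-2}$ follows by induction.
\end{proof}

\section{The Cauchy process with bounded drift}

As a first application we treat equation \eqref{eq.cauchy}, where no localization is needed.

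\begin{thm}\label{t.cauchy}
Let $m\geq2$ and let $\xi$ be a symmetric $1$-stable L\'evy process in $\R^m$, for instance the isotropic Cauchy process. Let
\[b(y)=K\big(1,\beta(y_1,y_2),0,\dots,0\big).\]
If the constant $K$ is large enough, then for every initial value $y\in\R^m$ equation \eqref{eq.cauchy} has two strong solutions with different laws.

Likewise, if $\xi$ is a real Cauchy process and $K$ is large enough, then the equation $\mathrm{d}Y_t=K\beta(Kt,Y_t)\dd t+\mathrm{d}\xi_t$ has two strong solutions with different laws.
\end{thm}

\begin{proof}
We do not assume that $\xi$ is non-degenerate, so the second statement is the special case $m=2$, $\xi^1=0$, $y_1=0$ of the first.

By L\'evy's inequality, $\P(\sup_{s\leq h}|\xi_s|>r)\leq2\P(|\xi_h|>r)\leq ch/r$. For $K\geq c/\eps_0$, the process $z(t)=\xi_{t/K}$ therefore satisfies \eqref{eq.small}. Put $s(t)=y_1+t+z_1(t)$. As $\xi^1$ is either zero or a Cauchy process, almost surely $s(t)\notin S$ for almost every $t$. All components of \eqref{eq.cauchy} except the second are solved explicitly. Substituting $Y^2_{t/K}=w(t)+z_2(t)$, we are left with
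\begin{equation}\label{eq.peano}
w'(t)=\beta\big(s(t),w(t)+z_2(t)\big),\qquad w(0)=y_2.
\end{equation}

The Borel functions $\beta_n(s,x)=\sup_{x'}(\beta(s,x')-n|x-x'|)$ are bounded by $\gamma$ and Lipschitz continuous in $x$. For each $s$ they decrease to $\beta(s,\cdot)$, locally uniformly in $x$. The solutions of \eqref{eq.peano} with $\beta_n$ in place of $\beta$ are obtained by Picard iteration, so they are adapted to $z$. By comparison, they decrease in $n$ and dominate every solution of \eqref{eq.peano}. By dominated convergence, their limit $w^+$ solves \eqref{eq.peano}. Hence $w^+$ is an adapted maximal solution. In the same way we obtain an adapted minimal solution $w^-$. Let $Y^\pm$ be the corresponding strong solutions of \eqref{eq.cauchy}.

By Lemma \ref{l.good} and Fatou's lemma, with probability at least $1-N^{-2}$ the path $z$ is $k$-good for infinitely many even $k$. Fix such a path, and for these $k$ let $w_k$ solve \eqref{eq.peano} with $\beta^{\delta_k}$ in place of $\beta$. A subsequence converges uniformly on $[0,\Lambda]$. The limit solves \eqref{eq.peano}, since $\beta^\delta\to\beta$ locally uniformly on $(\R\setminus S)\times\R$. Proposition \ref{p.board} thus yields $w^+(\Lambda)\geq y_2+\Lambda/2$, and we also have $|z_2(\Lambda)|\leq\eta$.

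Consequently, the second component of $Y^+_{\Lambda/K}$ exceeds $y_2$ with probability at least $1-N^{-2}>\frac12$. Using odd $k$, we find that the second component of $Y^-_{\Lambda/K}$ is less than $y_2$ with probability greater than $\frac12$.
\end{proof}

\section{Non-uniqueness for the Wentzell problem}

We now come to the main result. Throughout this section $m=d-1$, and $\kappa\colon V\to\R^m$ is a smooth chart that maps an open subset $V$ of $\Gamma$ onto $\R^m$. Such charts exist inside every non-empty open subset of $\Gamma$.

\begin{thm}\label{t.main}
Assume Hypothesis \ref{h.main} and $d\geq3$. There is a drift $b$, which does not depend on $\rho$, has compact support in $V$ and is smooth outside a compact set $\Sigma$ with $\sigma(\Sigma)=0$, such that the following holds. Let $b_k$ be the mollification of $b$ with radius $\delta_k$ in the chart $\kappa$.
\begin{enumerate}[\upshape(a)]
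\item The sequence $(T_{b_k})$ has two different limit points $T^+$ and $T^-$. In particular, $b$ has more than one limit semigroup.
\item Let $T$ be any limit point of $(T_{b_k})$ and $x\in\Ob$. Then the Markov process with semigroup $T$ starting at $x$ is a solution for $b$, and $\int_0^\infty\one_\Sigma(X)\dd L=0$.
\end{enumerate}
Hence \eqref{eq.sde} has two different Feller families of solutions, and uniqueness in law fails.
\end{thm}

We first define the drift. Let $r_0=(\gamma+1)\Lambda+1$ and write $D_j$ for the open ball in $\R^m$ with center $0$ and radius $jr_0$. Choose $\chi_0,\chi_1,\chi_2\in C_c^\infty(\R^m;[0,1])$ with
\[\chi_2=1\text{ on }D_2,\quad\supp\chi_2\subset D_3,\quad\chi_1=1\text{ on }D_5,\quad\supp\chi_1\subset D_6,\quad\chi_0=1\text{ on }D_{10}.\]
Put
\[F\coloneqq(\chi_1,\chi_2\beta,0,\dots,0),\qquad F_k\coloneqq F*\zeta_{\delta_k}\quad(k\geq1).\]
For a constant $K>0$ we set
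\[b\coloneqq K(D\kappa)^{-1}F\circ\kappa,\qquad b_k\coloneqq K(D\kappa)^{-1}F_k\circ\kappa\]
on $V$, and extend both by zero. Let $\Sigma\coloneqq\kappa^{-1}(\{y\in\supp\chi_2:y_1\in S\})$. By Lemma \ref{l.beta}(a), $\Sigma$ is a compact null set, $b$ is smooth on $\Gamma\setminus\Sigma$, and $b_k\to b$ locally uniformly there. The $b_k$ are smooth and uniformly bounded.

To choose $K$, we extend the chart. Define $p=(p_0,p')=(p_0,p_1,\dots,p_m)$ on $\Gamma$ by
\[p=\big(1-\chi_0(\kappa),\,\chi_0(\kappa)\kappa\big)\ \text{ on }V,\qquad p=(1,0)\ \text{ on }\Gamma\setminus V.\]
Extend $p$ to a smooth function on $\Ob$ with $\partial_\nu p=0$. Since $\supp F_k\subset D_7$, we have
\begin{equation}\label{eq.drift}
b_k\cdot\nabla p=K\,(0,F_k\circ\kappa)\ \text{ on }V,\qquad b_k\cdot\nabla p=0\ \text{ on }\Gamma\setminus V.
\end{equation}
If $y\in\Gamma$ and $|p_0(y)|\leq\frac12$, then $y\in V$ and $|\kappa(y)|\leq2|p'(y)|$. Hence, for $y\in\Gamma$,
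\begin{equation}\label{eq.locate}
|p_0(y)|\leq\tfrac12\ \text{ and }\ |p'(y)|\leq4r_0\quad\Longrightarrow\quad y\in V\ \text{ and }\ \kappa(y)=p'(y).
\end{equation}
As $p$ does not depend on $K$, we may now fix
\[K\coloneqq c_p/\eps_0\]
with the constant $c_p$ from Lemma \ref{l.noise}.

Given a reflected process $(X,L,a)$, we pass to the time scale of the boundary. Put
\[\tau(t)\coloneqq\inf\{s:KL_s>t\},\qquad\calG_t\coloneqq\calF_{\tau(t)},\qquad Y(t)\coloneqq p(X_{\tau(t)}),\qquad z(t)\coloneqq Z^p_{\tau(t)}.\]
The components of $Y$ and $z$ are numbered from $0$ to $m$. By Lemma \ref{l.basic}(b), $\tau(t)$ is finite. Moreover, $X_{\tau(t)}\in\Gamma$ and $KL_{\tau(t)}=t$. Lemma \ref{l.noise} shows that $z$ satisfies \eqref{eq.small}. If the starting point $x$ lies on $\Gamma$, the same lemma with $\vartheta=0$ and $h\to0$ shows that $z(0)=0$. Finally, \eqref{eq.ito} turns into
\begin{equation}\label{eq.trace}
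Y(t)=p(x)+\frac1K\int_0^ta_{\tau(s)}\cdot\nabla p(X_{\tau(s)})\dd s+z(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
(a) By Proposition \ref{p.compact}(a), there is a limit point $T^+$ along even $k$ and a limit point $T^-$ along odd $k$. We show that they differ.

Let $X=X^k$ be the solution for $b_k$ starting at $x_0=\kappa^{-1}(0)$, so that $p(x_0)=0$. By Lemma \ref{l.basic}(b) there is a $t_0$, independent of $k$, with $\P(\tau(\Lambda)>t_0)\leq\frac18$. Consider the event
\[G_k\coloneqq\{z|_{[0,\Lambda]}\text{ is $k$-good}\}\cap\Big\{\sup_{t\leq\tau(\Lambda)}|Z^p_t|\leq\eta\Big\}\cap\{\tau(\Lambda)\leq t_0\}.\]
By Lemmas \ref{l.good} and \ref{l.noise},
\[\P(G_k)\geq1-N^{-2}-\tfrac12N^{-2}-\tfrac18\geq\tfrac34.\]

Assume that $G_k$ occurs. By \eqref{eq.ito} and \eqref{eq.drift}, for $t\leq\tau(\Lambda)$ we have
\[|p_0(X_t)|\leq\eta\quad\text{and}\quad|p'(X_t)|\leq(\gamma+1)\Lambda+\eta\leq r_0.\]
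Whenever $X_t\in\Gamma$, it follows from \eqref{eq.locate} that $\kappa(X_t)=p'(X_t)\in\overline{D_1}$. On this ball $F_k=(1,\beta^{\delta_k},0,\dots,0)$. Thus \eqref{eq.trace} reads
\[Y_1(t)=t+z_1(t),\qquad Y_2(t)=w(t)+z_2(t),\qquad w(t)\coloneqq\int_0^t\beta^{\delta_k}(Y_1,Y_2)\dd s\]
for $t\leq\Lambda$. Proposition \ref{p.board} gives $(-1)^kw(\Lambda)\geq\Lambda/2$.

In the original time scale, we have
\[|p_1(X_t)-KL_t|\leq\eta\quad\text{and}\quad|p_2(X_t)-w(KL_t)|\leq\eta\qquad(t\leq\tau(\Lambda)).\]
In particular, $p_1(X_{\tau(\Lambda)})\geq\Lambda-1$. If $s\leq\tau(\Lambda)$ and $p_1(X_s)>\Lambda-2$, then $\Lambda-3\leq KL_s\leq\Lambda$, and therefore
\[(-1)^kp_2(X_s)\geq\Lambda/2-3\gamma-1\geq1.\]

Let $E^\pm$ be the set of continuous paths $\omega$ with $\omega_0=x_0$ for which there is a $t\leq t_0$ such that
\[p_1(\omega_t)\geq\Lambda-1,\qquad\text{and}\qquad\pm p_2(\omega_s)\geq1\ \text{ for all }s<t\text{ with }p_1(\omega_s)>\Lambda-2.\]
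These sets are closed under locally uniform convergence. They are disjoint: just before the smaller of the two times $t$ we have $p_1(\omega_s)>\Lambda-2$, and $p_2(\omega_s)$ cannot have both signs.

We have shown that $\P(X^k\in E^+)\geq\frac34$ for even $k$ and $\P(X^k\in E^-)\geq\frac34$ for odd $k$. By Proposition \ref{p.compact}(b) and the portmanteau theorem, the process with semigroup $T^\pm$ starting at $x_0$ lies in $E^\pm$ with probability at least $\frac34$. Hence $T^+\neq T^-$.\medskip

(b) Let $(X,L,a)$ be the reflected process given by Proposition \ref{p.compact}(b). We apply \eqref{eq.identify} to continuous fields $v$ with compact support in $\Gamma\setminus\Sigma$. This shows that $a_t=b(X_t)$ for $\mathrm{d}L$-almost every $t$ with $X_t\notin\Sigma$. It remains to prove that $\mathrm{d}L$ does not charge $\{t:X_t\in\Sigma\}$, or equivalently that
\[H\coloneqq\{t\geq0:X_{\tau(t)}\in\Sigma\}\]
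is almost surely a Lebesgue null set.

By \eqref{eq.identify} with $v=\nabla p_i$ and \eqref{eq.drift}, the integrand in \eqref{eq.trace} has the following properties for almost every $s$. Its component $0$ vanishes, its norm is at most $K(\gamma+1)$, and its component $1$ equals $K\chi_1(\kappa(X_{\tau(s)}))$ if $X_{\tau(s)}\in V$.

Fix $t\geq0$ and $h=N^{-n}$. By \eqref{eq.small}, the event
\[\sup_{s\leq h}|z(t+s)-z(t)|\leq h/8\]
has probability at least $1-8\eps_0\geq\frac12$ given $\calG_t$. Assume that it occurs and that $t\in H$. Then $Y_0(t)=0$ and $(Y_1,\dots,Y_m)(t)\in D_3$. For $s\leq h$ it follows that $|Y_0(t+s)|\leq\frac18$ and $(Y_1,\dots,Y_m)(t+s)\in D_4$. By \eqref{eq.locate}, the latter point is $\kappa(X_{\tau(t+s)})$, and $\chi_1=1$ there. Consequently,
\[|Y_1(t+s)-Y_1(t)-s|\leq h/8\qquad(0\leq s\leq h).\]
The set of $s\in[0,h]$ with $Y_1(t)+s\in h(\Z+(\frac58,\frac78))$ has measure $h/4$. For these $s$ we have $Y_1(t+s)\notin hU$. Since $S\subset hU$, this means $t+s\notin H$. We conclude that
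\[\E\Big[\one_H(t)\,\frac1h\int_t^{t+h}(1-\one_H(s))\dd s\Big]\geq\frac18\,\P(t\in H).\]
Integrate over $t$ in a bounded interval and let $n\to\infty$. The left-hand side tends to zero by Lebesgue's density theorem and dominated convergence. Hence $\P(t\in H)=0$ for almost every $t$, and Fubini's theorem finishes the proof.
\end{proof}

For a bounded non-local operator $B$, the boundary condition $\Delta u+\partial_\nu u=Bu$ is well-posed by \cite{KMP25}. This property is lost in the closure of that class.

\begin{cor}\label{c.nonlocal}
In Theorem \ref{t.main} let $\rho=1$. There are two sequences of operators
\[B_k^\pm u(y)=\int_\Gamma n_k^\pm(y,y')\big(u(y')-u(y)\big)\dd\sigma(y'),\qquad0\leq n_k^\pm\in L^\infty(\Gamma\times\Gamma),\]
such that $B_k^\pm u\to b\cdot\nabla u$ boundedly and almost everywhere for each $u\in C^2(\Gamma)$, while the Feller semigroups for the boundary conditions $\Delta u+\partial_\nu u=B_k^\pm u$ converge to $T^\pm$.
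\end{cor}

\begin{proof}
Let $c$ be a smooth drift and $h>0$ be small. Let $B_hu(y)$ be $h^{-1}$ times the mean of $u-u(y)$ over the geodesic ball with center $\exp_y(hc(y))$ and radius $h^2$. Then $B_h$ has the required form, and
\[\|B_hu-c\cdot\nabla u\|_\infty\leq Ch\|u\|_{C^2(\Gamma)},\]
where $C$ depends only on $\Gamma$ and a bound for $\|c\|_\infty$.

By \cite[Theorems 4.4 and 5.3]{KMP25}, the operator $(u,u|_\Gamma)\mapsto(\Delta u,B_hu-\partial_\nu u)$ generates a Markovian semigroup on $L^2(\Omega)\times L^2(\Gamma)$, which restricts to a Feller semigroup on $C(\Ob)$. Let $R_h(\lambda)$ be its resolvent. For smooth $f$, the function $u=R_c(\lambda)f$ solves the corresponding resolvent equation with right-hand side $(f,\,f+c\cdot\nabla u-B_hu)$. Contractivity on $L^\infty(\Omega)\times L^\infty(\Gamma)$ gives
\[\|R_h(\lambda)f-u\|_\infty\leq\lambda^{-1}\|c\cdot\nabla u-B_hu\|_\infty\to0.\]
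By the Trotter--Kato theorem, the semigroups converge to $T_c$ as $h\to0$. Now take $c=b_k$ and use a diagonal argument along the two subsequences that define $T^\pm$.
\end{proof}

\section{Uniqueness in the plane and for small angles}

In this final section we show that Theorem \ref{t.main} holds neither for $d=2$ nor for short drifts. Note that $\arctan|b|$ is the angle between the direction of reflection and the inner normal.

\begin{thm}\label{t.unique}
Assume Hypothesis \ref{h.main}. Let $b$ be a drift and let $(b_k)$ be a uniformly bounded sequence of smooth drifts with $b_k\to b$ almost everywhere. Assume that
\begin{enumerate}[\upshape(a)]
\item $d=2$ and $\Omega$ is simply connected, or
\item $\sup_k\|b_k\|_\infty<1$.
\end{enumerate}
Then $T_{b_k}$ converges to a Feller semigroup that does not depend on the choice of such a sequence.
\end{thm}

For $\rho=0$, part (a) is essentially contained in \cite{BCMR17}, and our proof uses the same function theory. Part (b) rests on the classical Rellich identity.

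\begin{proof}
Two admissible sequences can be interlaced. By Proposition \ref{p.compact}(a), it therefore suffices to show that, for one $\lambda>0$ and every smooth $f$, the sequence $u_k=R_{b_k}(\lambda)f$ has at most one limit point in $C(\Ob)$.\medskip

(a) We identify $b_k$ with its component along the positively oriented unit tangent. Let $\Psi$ be a conformal map from the unit disc onto $\Omega$. It is smooth up to the boundary. Put $z_0=\Psi(0)$. For H\"older continuous $g$ on $\Gamma$, we first solve
\begin{equation}\label{eq.rh}
\Delta w=0\ \text{ in }\Omega,\qquad\partial_{b_k}w+w(z_0)=g\ \text{ on }\Gamma.
\end{equation}

Let $\Theta_k$ be holomorphic in the disc with $\Im\Theta_k(0)=0$ and with boundary values $\Re\Theta_k=\arctan(b_k\circ\Psi)$. On the unit circle,
\[e^{-i\Theta_k}=h_k\,(1-i\,b_k\circ\Psi)\quad\text{with }h_k>0.\]
Write $w\circ\Psi=\Re H$ with $H$ holomorphic. The boundary condition in \eqref{eq.rh} becomes
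\[\Re\big(e^{-i\Theta_k(z)}zH'(z)\big)=h_k|\Psi'|\,\big(g\circ\Psi-w(z_0)\big)\qquad(|z|=1).\]
As $zH'(z)$ vanishes at $0$, the right-hand side must have mean zero, and this determines $w(z_0)$. The Schwarz integral of the right-hand side then equals $e^{-i\Theta_k}zH'$. Thus \eqref{eq.rh} has a unique solution $w\eqqcolon Q_kg$ in $C^1(\Ob)$.

The functions $\arctan(b_k\circ\Psi)$ converge almost everywhere and are uniformly bounded by a constant less than $\pi/2$. Hence $\Theta_k$ converges in the Hardy space $H^2$. By Zygmund's theorem \cite[Corollary III.2.6]{Gar07}, $(h_k)$ is bounded in $L^r$ for some $r>1$. It follows that $h_k$ converges in $L^1$ to an almost everywhere positive function. The explicit formula now shows that $Q_kg$ converges locally uniformly in $\Omega$, and that $|Q_kg|\leq C\|g\|_\infty$ on each compact subset, uniformly in $k$. We combine this with Lemma \ref{l.apriori}(b) and the inequality
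\[\|w\|_\infty\leq\sup_{\dist(\cdot,\Gamma)\geq\eps}|w|+C\eps^\alpha\|w\|_{C^\alpha}.\]
For small $\eps$ this gives $\|Q_kg\|_{C^\alpha}\leq C\|g\|_\infty$. So the $Q_k$ extend to a strongly convergent sequence in $\mathcal{L}(C(\Gamma),C(\Ob))$.

Let $G\colon C(\Ob)\to C^1(\Ob)$ be the Green operator of $-\Delta$ with Dirichlet boundary conditions. For $h\in C(\Ob)$ and $c\in\R$ put
\[\calK_k(h,c)\coloneqq Gh+Q_k\big(\rho h-\partial_\nu Gh+c-Gh(z_0)\big).\]
The operators $\calK_k$ converge strongly to an operator $\calK$. If $h$ is H\"older continuous, then $v=\calK_k(h,c)$ is the unique solution of
\[-\Delta v=h\ \text{ in }\Omega,\qquad\partial_{b_k}v+v(z_0)=\rho h+c\ \text{ on }\Gamma.\]
By \eqref{eq.resolvent}, $u_k=\calK_k(f-\lambda u_k,u_k(z_0))$. Every limit point $u$ of $(u_k)$ is therefore H\"older continuous and satisfies $u=\calK(f-\lambda u,u(z_0))$.

Let $e$ be the difference of two limit points. Then $e_k\coloneqq\calK_k(-\lambda e,e(z_0))\to e$ uniformly, and
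\[\lambda e_k-\Delta e_k=\lambda(e_k-e),\qquad\rho\lambda e_k+\partial_{b_k}e_k=\rho\lambda(e_k-e)+e(z_0)-e_k(z_0).\]
Lemma \ref{l.apriori}(a) yields $e_k\to0$, so $e=0$.\medskip

(b) Let $w$ be smooth with $\Delta w=\lambda w$, and let $n$ be a smooth extension of $\nu$ to $\Ob$. The divergence of the field $(|\nabla w|^2+\lambda w^2)n-2(n\cdot\nabla w)\nabla w$ is bounded by $C(|\nabla w|^2+\lambda w^2)$, where $C=C(\Omega)$. Writing $\|\cdot\|$ for the norm of $L^2(\Gamma)$, we obtain
\begin{align*}
\|\nabla_\Gamma w\|^2+\lambda\|w\|^2-\|\partial_\nu w\|^2&\leq C\int_\Omega|\nabla w|^2+\lambda w^2\dd x=C\int_\Gamma w\,\partial_\nu w\dd\sigma\\
&\leq\lambda\|w\|^2+\frac{C^2}{4\lambda}\|\partial_\nu w\|^2.
\end{align*}
Since $\int_\Gamma w\,\partial_\nu w\dd\sigma\geq0$, we also have $\|\partial_\nu w\|\leq\|\partial_\nu w+\rho\lambda w\|$. The Robin problem for $\lambda-\Delta$ is uniquely solvable. Hence the map $P\colon\partial_\nu w+\rho\lambda w\mapsto\nabla_\Gamma w$ extends to an operator from $L^2(\Gamma)$ to $L^2(\Gamma;\R^d)$ with $\|P\|^2\leq1+C^2/(4\lambda)$. Fix $\lambda$ so large that $\|P\|\sup_k\|b_k\|_\infty<1$.

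Let $v$ solve $\lambda v-\Delta v=f$ with $v|_\Gamma=0$. Put $w_k=u_k-v$ and $g_k=\partial_\nu w_k+\rho\lambda w_k$. Then $\Delta w_k=\lambda w_k$, and \eqref{eq.resolvent} reads
\[g_k-b_k\cdot Pg_k=\rho f-\partial_\nu v.\]
The operators $b_k\cdot P$ converge strongly to $b\cdot P$ and their norms are uniformly less than one. By the Neumann series, $g_k$ converges in $L^2(\Gamma)$. Thus $w_k$ converges in $H^1(\Omega)$, and $(u_k)$ has at most one limit point.
\end{proof}

\begin{rem}
(i) Theorem \ref{t.unique} concerns limit semigroups. We do not claim that, under its assumptions, every solution of \eqref{eq.sde} is obtained in this way.

(ii) The drift in Theorem \ref{t.main} is very large. For $d\geq3$, we do not know the least bound on $|b|$ that admits non-uniqueness. Theorem \ref{t.unique}(b) shows that it is at least $1$ if the approximating drifts obey the same bound.
\end{rem}

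\end{document}
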